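\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[High-girth high-chromatic subgraphs via covers of the sphere]{A short solution to the Erd\H os--Hajnal problem on high-girth high-chromatic subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H os and Hajnal asked whether a large enough chromatic number forces a subgraph in which both the girth and the chromatic number are large.
Kohlmeyer and Kruer showed that it does not, and Nguyen and Walczak refined their random construction to obtain triangle-free graphs of unbounded chromatic number in which three colours suffice for every subgraph without a four-cycle.
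We give a short deterministic proof of the latter result.
The random graph is replaced by a graph defined from finer and finer covers of a sphere, and its analysis by one use each of the Borsuk--Ulam theorem and the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this note are finite and simple, and colourings are proper.
We write $\chi(G)$ for the chromatic number of $G$, and we call $G$ \emph{$F$-free} if no subgraph of $G$, induced or not, is isomorphic to $F$.
Erd\H os~\cite{Erd59} showed in 1959 that a graph can have large chromatic number without having any short cycle.
In the following decade, he and Hajnal asked whether such graphs occur inside all graphs of high enough chromatic number (see~\cite{Erd69}); the question is now listed as Erd\H os problem~108.

\begin{problem}[Erd\H os and Hajnal]\label{prob:eh}
Given integers $g\ge4$ and $k\ge1$, must every graph of sufficiently large chromatic number have a subgraph whose girth is at least $g$ and whose chromatic number exceeds~$k$?
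\end{problem}

The answer is yes when $k\le2$, by Erd\H os and Hajnal~\cite{EH66}, and when $g=4$, by R\"odl~\cite{Rod77}.
Steiner~\cite{Ste26} showed that it is also yes if only the odd cycles of the subgraph are required to be long.
For $g=5$, on the other hand, Pettie, Tardos, and Walczak~\cite{PTW26} found that `sufficiently large' would have to mean at least a tower function of $k$.

In 2026, Kohlmeyer and Kruer~\cite{KK26a,KK26b} answered Problem~\ref{prob:eh} in the negative, with triangle-free graphs of unbounded chromatic number in which six colours suffice for each $C_4$-free subgraph.
Nguyen and Walczak~\cite{NW26} then lowered six to three, which is best possible in view of the case $k=2$.

\begin{theorem}[{\cite[Theorem~1.3]{NW26}}]\label{thm:main}
Let $k\ge1$ be an integer.
Then some triangle-free graph $L$ has $\chi(L)>k$, while $\chi(H)\le3$ for every $C_4$-free subgraph $H$ of $L$.
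\end{theorem}

Both proofs have two stages.\footnote{Our descriptions of \cite{KK26a,KK26b} follow the account given in \cite{NW26}.}
The first finds a base graph of large chromatic number and bounded degeneracy whose subgraphs of bounded degree need few colours.
It uses a random multipartite model of Janzer, Steiner, and Sudakov~\cite{JSS26}, with roots in work of Pyber, R\"odl, and Szemer\'edi~\cite{PRS95}.
The second stage passes to a line digraph.
Most of the work in~\cite{NW26} lies in the first stage.
It takes two union bounds, a degree-counting argument, and, in order to reach three colours, a further random graph that serves as a triangle-free template.

This note proves Theorem~\ref{thm:main} by keeping the second stage and replacing the first.
There are two changes:
\begin{itemize}
\item we drop all bounds on degrees and degeneracy, and ask only that a set with few vertices in each part of the base graph induce a bipartite graph; and
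\item we obtain such a base graph directly from open covers of a sphere, with no randomness and no template.
\end{itemize}
The only result we use without proof is the Borsuk--Ulam theorem.
We do not recover the auxiliary result \cite[Theorem~2.1]{NW26} on fractional chromatic number and degeneracy, which our route bypasses.
We do recover the following extension of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem~1.5]{NW26}}]\label{thm:biclique}
Let $s\ge t\ge2$ and $k\ge1$ be integers.
Then some triangle-free graph $L$ has $\chi(L)>k$, while $\chi(H)\le t+1$ for every $K_{s,t}$-free subgraph $H$ of $L$.
\end{theorem}

\section{Key lemma}\label{sec:key}

Here we state what we need from the base graph.
Write $[q]:=\{1,\ldots,q\}$, and write $G[X]$ for the subgraph of $G$ induced by a vertex set $X$.
A \emph{layered graph} is a graph together with a partition of its vertex set into stable sets $V_0,\ldots,V_q$, called \emph{layers}.
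The layer $V_j$ is \emph{earlier} than $V_i$ if $j<i$, and we let
\[n_i:=|V_0|+\cdots+|V_{i-1}|\]
be the number of vertices in the layers earlier than $V_i$; thus $n_0=0$.

\begin{lemma}\label{lem:key}
For every integer $q\ge1$ and every function $m\colon\mathbb Z_{\ge0}\to\mathbb Z_{\ge1}$, there is a layered graph $G$ with layers $V_0,\ldots,V_q$ such that:
\begin{itemize}
\item $\chi(G)>q$; and
\item $G[X]$ is bipartite whenever $X\subseteq V(G)$ satisfies $|X\cap V_i|\le m(n_i)$ for all $i\in\{0,\ldots,q\}$.
\end{itemize}
\end{lemma}

To see why this is relevant, let us check that it already gives Theorem~\ref{thm:main} with four colours in place of three.
Take $m(n):=n^2+3$.
Any three vertices then induce a bipartite graph, so $G$ is triangle-free.
Given a $C_4$-free subgraph $H$ of $G$, let $X$ consist of the vertices that have, in $H$, at least two neighbours in earlier layers.
No two vertices share a pair of neighbours in $H$, so $|X\cap V_i|\le n_i^2$ for all $i$, and hence $H[X]$ is bipartite.
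The rest of $H$ is a forest, because each of its vertices has at most one neighbour in earlier layers.
Thus $\chi(H)\le4$.

In Section~\ref{sec:line} we save the remaining colour by means of line digraphs, and in Section~\ref{sec:sphere} we prove Lemma~\ref{lem:key}.

\section{Line digraphs}\label{sec:line}

In this section we derive Theorems~\ref{thm:main} and~\ref{thm:biclique} from Lemma~\ref{lem:key}.
The idea of applying line digraphs to Problem~\ref{prob:eh} is due to Kohlmeyer and Kruer~\cite{KK26a,KK26b}, and the three lemmas below are adapted from \cite[Section~3]{NW26}.

Let $G$ be a layered graph.
An \emph{arc} of $G$ is an ordered pair $(u,v)$ of adjacent vertices with $v$ in an earlier layer than $u$.
Its \emph{tail} is $u$, and its \emph{successors} are the arcs with tail $v$.
Let $L(G)$ be the graph on the set of arcs in which two arcs are adjacent when one is a successor of the other; this is the underlying graph of the line digraph.
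We begin with two standard facts, the second of which is due to Harner and Entringer \cite[Theorem~9]{HE72}.

\begin{lemma}\label{lem:line}
The graph $L(G)$ is triangle-free.
If it is $k$-colourable, then $G$ is $2^k$-colourable.
\end{lemma}

\begin{proof}
Adjacent arcs have their tails in different layers.
In a triangle, the arc whose tail is in the latest layer would have the other two as successors.
Those two would then have the same tail, which is impossible.

Given a $k$-colouring of $L(G)$, label each vertex of $G$ by the set of colours on the arcs of which it is the tail.
The colour of an arc $(u,v)$ belongs to the label of $u$ and not to that of $v$.
So the labels form a colouring of $G$ with at most $2^k$ colours.
\end{proof}

Let $H$ be a subgraph of $L(G)$.
An arc in $V(H)$ is \emph{branching} if it is adjacent in $H$ to at least two of its successors.
Let $X_H\subseteq V(G)$ be the set of tails of branching arcs.
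The next lemma is the counting step of Kohlmeyer and Kruer (see \cite[Lemma~3.2]{NW26}), with $n_i$ taking the place of a bound on out-degrees.

\begin{lemma}\label{lem:count}
If $H$ is $C_4$-free, then $|X_H\cap V_i|\le n_i^3$ for every $i$.
\end{lemma}

\begin{proof}
For each $u\in X_H\cap V_i$, select a triple $(v,w,w')$ with $w\ne w'$ such that $(u,v)$ is adjacent in $H$ to its successors $(v,w)$ and $(v,w')$.
All of $v,w,w'$ lie in layers earlier than $V_i$, so at most $n_i^3$ triples are available.
If distinct $u$ and $u'$ selected the same triple, then $(u,v),(v,w),(u',v),(v,w')$ would form a four-cycle in $H$.
\end{proof}

The colouring rule in the next proof is that of Nguyen and Walczak \cite[Lemma~3.3]{NW26}, which in turn extends an argument from~\cite{HE72}.

\begin{lemma}\label{lem:colour}
If $G[X_H]$ is bipartite, then $\chi(H)\le3$.
\end{lemma}

\begin{proof}
Take a colouring $f\colon X_H\to\{1,2\}$ of $G[X_H]$, and set $f(v):=3$ for all other vertices $v$ of $G$.
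Every branching arc $(u,v)$ has $u\in X_H$, and so $f(u)\ne f(v)$.

We colour the arcs in $V(H)$ one at a time from $[3]$, taking those with tails in earlier layers first, under the rule that \emph{an arc with tail $u$ never receives colour $f(u)$}.
When we reach $(u,v)$, its coloured neighbours in $H$ are all successors of it.
\begin{itemize}
\item If $(u,v)$ is branching, we give it colour $f(v)$.
This obeys the rule since $f(v)\ne f(u)$, and by the rule no successor of $(u,v)$ has this colour.
\item Otherwise $(u,v)$ has at most one coloured neighbour in $H$.
We give it a colour different from $f(u)$ and from the colour of that neighbour.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:key}]
Let $G$ be given by Lemma~\ref{lem:key} with $q:=2^k$ and $m(n):=n^3+1$, and let $L:=L(G)$.
By Lemma~\ref{lem:line}, $L$ is triangle-free and $\chi(L)>k$.
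If $H$ is a $C_4$-free subgraph of $L$, then $G[X_H]$ is bipartite by Lemma~\ref{lem:count} and the choice of $G$.
Lemma~\ref{lem:colour} now gives $\chi(H)\le3$.
\end{proof}

For Theorem~\ref{thm:biclique}, take $m(n):=sn^{t+1}+1$, and call an arc branching if it is adjacent in $H$ to at least $t$ of its successors.
In Lemma~\ref{lem:count}, each $u\in X_H\cap V_i$ now selects a tuple $(v,w_1,\ldots,w_t)$ with $w_1,\ldots,w_t$ distinct.
Since $H$ is $K_{s,t}$-free, no tuple is selected $s$ times, so $|X_H\cap V_i|\le m(n_i)$.
In Lemma~\ref{lem:colour}, keep $f$ and the rule, but colour from $[t+1]$.
Branching arcs are treated as before, and any other arc $(u,v)$ has to avoid only $f(u)$ and at most $t-1$ further colours.

\section{Covers of the sphere}\label{sec:sphere}

It remains to prove Lemma~\ref{lem:key}.
Let $S$ be the unit sphere in $\mathbb R^q$, with the Euclidean distance, and for $A\subseteq S$ let $-A:=\{-x:x\in A\}$.
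We use the Borsuk--Ulam theorem~\cite{Bor33} in its covering form, also known as the Lyusternik--Shnirel'man theorem.

\begin{theorem}[{see \cite[Theorem~2.1.1]{Mat03}}]\label{thm:bu}
If $q$ open subsets of $S$ cover $S$, then one of them contains both $x$ and $-x$ for some $x\in S$.
\end{theorem}

We build the layers $V_0,\ldots,V_q$ in order.
When the turn of $V_i$ comes, the number $n_i$ is already known.
By compactness, $S$ has a finite cover by nonempty open subsets of diameter at most
\[\varepsilon_i:=\frac1{(q+1)\,m(n_i)}.\]
Let $V_i$ consist of one new vertex for each member of this cover, and write $A_v$ for the set that corresponds to a vertex $v$.
Define $G$ on $V_0\cup\cdots\cup V_q$ as follows:
\[u\text{ and }v\text{ are adjacent if and only if they lie in different layers and }A_u\cap(-A_v)\ne\emptyset.\]
This condition is symmetric in $u$ and $v$, and each layer is stable.

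The graph $G$ is a variant of the \emph{Borsuk graph} of Erd\H os and Hajnal~\cite{EH67}, in which two points of $S$ are adjacent when they are nearly antipodal (see \cite[Section~2.2]{BSTW26} for a recent account).
The next two lemmas adapt the usual proofs that this graph has large chromatic number and no short odd cycles.
Layers of very different sizes are already a feature of the random models in~\cite{PRS95,JSS26}.
What is specific to our construction is that each layer views the same sphere at its own scale, chosen after the earlier layers have been counted.

The pigeonhole step in the following proof is familiar from colourings of categorical products with a complete graph (cf.~\cite{BEL76}).

\begin{lemma}\label{lem:chi}
$\chi(G)>q$.
\end{lemma}

\begin{proof}
Suppose that $G$ is coloured from $[q]$.
For $c\in[q]$, let $U_c$ be the union of the sets $A_u\cap A_v$ over all pairs $u,v$ of vertices of colour $c$ in different layers; this is an open set.
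Every point of $S$ lies in a set from each of the $q+1$ layers, and two of these $q+1$ sets belong to vertices of the same colour.
Hence $U_1,\ldots,U_q$ cover $S$, and Theorem~\ref{thm:bu} gives $c$ and $x$ with $x,-x\in U_c$.

Choose $u$ of colour $c$ with $x\in A_u$.
The point $-x$ lies in the sets of two vertices of colour $c$ from different layers, and at least one of these vertices, say $v$, is not in the layer of $u$.
Then $x\in A_u\cap(-A_v)$, so $u$ and $v$ are adjacent and have the same colour, a contradiction.
\end{proof}

\begin{lemma}\label{lem:odd}
Every odd cycle $v_1\cdots v_r$ of $G$ satisfies $\sum_{j=1}^r\diam A_{v_j}\ge2$.
\end{lemma}

\begin{proof}
With indices taken modulo $r$, choose $x_j\in A_{v_j}\cap(-A_{v_{j+1}})$ for each $j$.
Both $x_j$ and $-x_{j-1}$ lie in $A_{v_j}$, so $\|x_{j-1}+x_j\|\le\diam A_{v_j}$.
Since $r$ is odd and $x_r=x_0$, we have
\[2x_0=(x_0+x_1)-(x_1+x_2)+\cdots+(x_{r-1}+x_r).\]
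The left-hand side has norm $2$, so the lemma follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The first property is Lemma~\ref{lem:chi}.
For the second, if $|X\cap V_i|\le m(n_i)$ for all $i$, then
\[\sum_{v\in X}\diam A_v\le\sum_{i=0}^q m(n_i)\,\varepsilon_i=1.\]
By Lemma~\ref{lem:odd}, $G[X]$ has no odd cycle, so it is bipartite.
\end{proof}

\section*{Declaration of AI use}

This note, including its proofs, was produced by Claude, an AI system made by Anthropic.

\end{document}
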